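\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\ep}{\epsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\sD}{\mathsf D}
\newcommand{\bP}{\mathbf P}
\newcommand{\bA}{\mathbb A}
\newcommand{\bB}{\mathbb B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\fg}{\mathfrak g}
\newcommand{\sm}{\sqrt\mu}
\newcommand{\bet}{\boldsymbol\eta}
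\newcommand{\bka}{\boldsymbol\kappa}

\begin{document}

\title[Braginskii limit of the VMB system]{On the Braginskii Limit of the Vlasov-Maxwell-Boltzmann System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For two species of hard spheres with arbitrary masses and charges, we derive from the Vlasov-Maxwell-Boltzmann system the incompressible MHD equations with Braginskii's anisotropic viscosity and heat conductivity. The gyrofrequency is comparable to the collision frequency, so the transport tensors depend on the unknown magnetic field. For prepared kinetic data, the limit holds at the rate of the Knudsen number $\ep$. The fluid solution may be any smooth one, of any size, on any compact interval of its existence. The light speed may exceed the thermal speed by a factor of order $1/\ep$. In that range the energy gives no useful bound on the electric field. We overcome this by writing the field as a time derivative plus a controlled term, without loss of spatial derivatives.
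\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The problem}
Consider a plasma with two species $s\in\{+,-\}$, of masses $m_s>0$ and charges $q_+>0>q_-$. For $x\in\mathbb T^3$ and $v\in\mathbb R^3$, the number densities $F_s(t,x,v)\ge0$ obey the scaled Vlasov-Boltzmann equations
\begin{equation}\label{VMB}
\partial_tF_s+\frac1\ep v\cdot\nabla_xF_s+\frac{q_s}{\ep^2m_s}(\ep E+v\times B)\cdot\nabla_vF_s=\frac1{\ep^2}\sum_rQ_{sr}(F_s,F_r).
\end{equation}
The electromagnetic field is determined by
\begin{equation}\label{Maxwell}
\begin{aligned}
c^{-2}\partial_tE-\curl B&=-\ep^{-3}\sum_sq_s\int vF_s\,dv,&\qquad \partial_tB+\curl E&=0,\\
c^{-2}\dv E&=\ep^{-2}\sum_sq_s\int F_s\,dv,&\dv B&=0.
\end{aligned}
\end{equation}
Collisions are those of hard spheres. With constants $d_{sr}=d_{rs}>0$,
\begin{gather*}
Q_{sr}(F,G)=d_{sr}\int_{\mathbb R^3\times\mathbb S^2}|(v-v_*)\cdot\omega|\,\{F(v')G(v_*')-F(v)G(v_*)\}\,d\omega\,dv_*,\\
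v'=v-\frac{2m_r}{m_s+m_r}[(v-v_*)\cdot\omega]\,\omega,\qquad v_*'=v_*+\frac{2m_s}{m_s+m_r}[(v-v_*)\cdot\omega]\,\omega .
\end{gather*}

In these units the flow speed and the Alfv\'en speed are of order one. The thermal speed is $1/\ep$, the light speed is $c$, and the Debye length is $\lambda=\ep/c$. The mean free path and the Larmor radius are both of order $\ep$. We fix a neutral equilibrium
\[
\mu_s(v)=n_s\Big(\frac{m_s}{2\pi}\Big)^{3/2}e^{-m_s|v|^2/2},\qquad \sum_sq_sn_s=0,
\]
and put $n=\sum_sn_s$ and $\varrho=\sum_sm_sn_s$.

In \eqref{VMB} the magnetic force is as strong as the collisions. The formal theory of Chapman and Cowling \cite[Chapter 19]{CC} and Braginskii \cite{Br} predicts that momentum and heat are then transported differently along and across the field lines. There are five viscosities and three heat conductivities, determined by the local magnetic field. For $F_s$ within $O(\ep)$ of $\mu_s$, the expected limit as $\ep\to0$ is the incompressible Braginskii system
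\begin{equation}\label{Brag}
\begin{aligned}
\varrho(\partial_tu+u\cdot\nabla u)+\nabla\mathsf p&=\curl B\times B+\dv\big(\bet(B)\nabla u\big),&\qquad \dv u&=0,\\
\tfrac52n(\partial_t\theta+u\cdot\nabla\theta)&=\dv\big(\bka(B)\nabla\theta\big),\\
\partial_tB&=\curl(u\times B),&\dv B&=0 .
\end{aligned}
\end{equation}
The tensors $\bet$ and $\bka$ are defined in \eqref{tensors} below. The system is quasilinear and has no resistivity.

Our aim is to prove this limit. We work in the range
\begin{equation}\label{range}
\ep^{-1}\le c\le c_*\ep^{-2},
\end{equation}
where $c_*>0$ does not depend on $\ep$. In particular the thermal speed may be negligible compared with $c$, as it should be for a non-relativistic model.

\subsection{Notations}
\begin{itemize}
\item We write $X\lesssim Y$ or $X=O(Y)$ with constants independent of $\ep$ and $c$. They may depend on the physical parameters, the time $T$, the solution of \eqref{Brag} and the order $N$ in Theorem \ref{main}.
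\item Functions of $v$ are pairs $g=[g_+,g_-]$, on which $m,q,\mu$ act componentwise. We set $\langle f,g\rangle=\sum_s\int f_sg_s\,dv$, with norm $|\cdot|_2$. The $L^2$ product and norm in $x$, or in $(x,v)$, are $(\cdot,\cdot)$ and $\|\cdot\|$.
\item The collision frequency is $\nu\sim\langle v\rangle=(1+|v|^2)^{1/2}$. We put $|g|_{\nu^{\pm1}}=|\nu^{\pm1/2}g|_2$, and define $\|g\|_{\nu^{\pm1}}$ likewise.
\item $\partial^\alpha$ is a derivative in $x$, $\partial_\beta$ is a derivative in $v$, and $\nabla_v^k$ is the tensor of all $v$-derivatives of order $k$. The norm of $H^4$ involves all variables of the function, except $t$.
\item $\cG$ is the class of $g(v)$ with finitely many spherical harmonics such that $\mu^{-\tau}\partial_\beta g\in L^2$ for all $\beta$ and all $\tau<1/2$.
\item A \emph{test function} is a smooth $\varphi(t,x,v)$ whose $(t,x)$-derivatives are bounded in the Schwartz class in $v$, uniformly in $t,x,\ep,c$.
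\item $\|r\|_*=\sup\{(r,\phi):\|\langle v\rangle^2\phi\|+\|\langle v\rangle^2\nabla_v\phi\|\le1\}$. Thus $\|\langle\varphi,r\rangle\|\lesssim\|r\|_*$ for each test function $\varphi$.
\end{itemize}

\section{Main results and ideas}

\subsection{Main results}
We first define the transport tensors and then state the limit theorem.

\subsubsection{The transport tensors}
Substituting $F=\mu+\ep\sm f$ in \eqref{VMB} and \eqref{Maxwell} gives
\begin{gather}
\ep^2\partial_tf+\ep v\cdot\nabla_xf+(L+R_B)f-E\cdot\xi+\ep E\cdot\sD f=\ep\Gamma(f,f),\label{f}\\
c^{-2}\partial_tE-\curl B=-\ep^{-2}j^f,\quad \partial_tB+\curl E=0,\quad c^{-2}\dv E=\ep^{-1}\rho^f,\quad\dv B=0.\label{EB}
\end{gather}
Here
\begin{gather*}
\xi=qv\sm,\qquad j^f=\langle\xi,f\rangle,\qquad\rho^f=\langle q\sm,f\rangle,\\
\sD=\frac qm\nabla_v-\frac q2v,\qquad R_B=\frac qm(v\times B)\cdot\nabla_v=(v\times B)\cdot\sD,\\
\Gamma_s(f,g)=\mu_s^{-1/2}\sum_rQ_{sr}(\sqrt{\mu_s}f_s,\sqrt{\mu_r}g_r),\qquad Lf=-\Gamma(\sm,f)-\Gamma(f,\sm).
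\end{gather*}
The orthogonal projection onto the null space $\cN$ of $L$ is
\[
(\bP f)_s=\Big\{a_s^f+m_su^f\cdot v+\tfrac12(m_s|v|^2-3)\theta^f\Big\}\sqrt{\mu_s}.
\]
We write $f^\perp=f-\bP f$ and $p^f=\sum_sn_s(a_s^f+\theta^f)$. By neutrality $\xi_i\perp\cN$, and $\langle\xi_i,\xi_l\rangle=\sigma\delta_{il}$ with $\sigma=\sum_sq_s^2n_s/m_s$. A direct computation gives
\begin{equation}\label{comoving}
R_B\bP f-E\cdot\xi=-(E+u^f\times B)\cdot\xi .
\end{equation}

Let $\cV$ be the orthogonal complement of $\cN\oplus\operatorname{span}\{\xi_i\}$, and let $\Pi$ be the projection onto $\cV$. Elements of $\cV$ have zero mean velocity in each species, and $R_B$ commutes with $\Pi$. The components of
\[
\bA=m\big(v\otimes v-\tfrac13|v|^2I\big)\sm,\qquad\bB=\tfrac12(m|v|^2-5)\,v\sm
\]
belong to $\cV\cap\cG$. By Lemma \ref{cell}, the operator $\cL_B=\Pi L+R_B$ is invertible on $\cV\cap\cG$. For a matrix $W$ and a vector $w$ we define
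\begin{equation}\label{tensors}
\bet(B)W=\big\langle\bA,\cL_B^{-1}(\bA:W)\big\rangle,\qquad\bka(B)w=\big\langle\bB,\cL_B^{-1}(\bB\cdot w)\big\rangle .
\end{equation}

These tensors have exactly the form found by Braginskii. Put $\Omega=q/m$ and, for $y\in\mathbb R$,
\[
\eta(y)=\big\langle\bA_{12},(L-iy\Omega)^{-1}\bA_{12}\big\rangle,\qquad\kappa(y)=\big\langle\bB_1,(\Pi L-iy\Omega)^{-1}\bB_1\big\rangle .
\]
The inverses are taken on the spherical harmonics in $\cV$ of degree two and one, respectively.

\begin{proposition}\label{structure}
The tensors $\bet(B)$ and $\bka(B)$ are smooth in $B\in\mathbb R^3$. Their quadratic forms are positive on traceless symmetric matrices and on vectors, respectively. Let $e_1,e_2,e_3$ be a direct orthonormal frame with $B=|B|e_3$, and set
\[
e_\pm=e_1\pm ie_2,\quad W_0=e_3\otimes e_3-\tfrac13I,\quad W_{\pm1}=e_\pm\otimes e_3+e_3\otimes e_\pm,\quad W_{\pm2}=e_\pm\otimes e_\pm .
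\]
Then
\[
\bet(B)W_k=2\eta(k|B|)W_k,\qquad\bka(B)e_3=\kappa(0)e_3,\qquad\bka(B)e_\pm=\kappa(\pm|B|)e_\pm .
\]
Moreover, there are $\eta_*,\kappa_*>0$ such that, as $y\to\infty$,
\[
\eta(y)=\frac iy\sum_s\frac{n_sm_s}{q_s}+\frac{\eta_*}{y^2}+O(y^{-3}),\qquad\kappa(y)=\frac{5i}{2y}\sum_s\frac{n_s}{q_s}+\frac{\kappa_*}{y^2}+O(y^{-3}).
\]
\end{proposition}

The five viscosities are thus $\eta(0)$ and the real and imaginary parts of $\eta(|B|)$ and $\eta(2|B|)$. The real parts are the perpendicular viscosities, which decay like $|B|^{-2}$. The imaginary parts are the gyroviscosities.

\subsubsection{The limit theorem}
Given a solution of \eqref{Brag}, put
\begin{equation}\label{profiles}
\begin{gathered}
\fg=mu\cdot v+\tfrac12(m|v|^2-5)\theta,\qquad f_*=\fg\sm,\\
g_*=\tfrac12\Pi(\fg^2\sm)-\cL_B^{-1}(\bA:\nabla u+\bB\cdot\nabla\theta).
\end{gathered}
\end{equation}

\begin{theorem}\label{main}
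Let $[u,\theta,B]\in C^\infty([0,T]\times\mathbb T^3)$ solve \eqref{Brag}, and let $N\ge61$ be an integer. There are $\ep_0,c_*,C>0$ such that the following holds whenever $0<\ep\le\ep_0$ and $c$ satisfies \eqref{range}.

Let $[\bar f,\bar E,\bar B]$ be the expansion of order $N$ given by Proposition \ref{approx}. Suppose that the data $[f^\ep_0,E^\ep_0,B^\ep_0]$ satisfy the two divergence constraints in \eqref{EB} and
\begin{equation}\label{data}
\big\|[f^\ep_0,E^\ep_0,B^\ep_0]-[\bar f,\bar E,\bar B](0)\big\|_{H^4}\le\ep^N .
\end{equation}
Then \eqref{f}, \eqref{EB} has a unique solution $[f^\ep,E^\ep,B^\ep]\in C([0,T];H^4)$ with $\nu^{1/2}f^\ep\in L^2(0,T;H^4)$. For $0\le t\le T$ it satisfies
\begin{equation}\label{rate}
\|f^\ep-f_*\|_{H^4}+\big\|\ep^{-1}\Pi f^\ep-g_*\big\|_{H^4}+\|B^\ep-B\|_{H^4}+\|E^\ep+u\times B\|_{H^4}\le C\ep .
\end{equation}
If $F^\ep=\mu+\ep\sm f^\ep$ is nonnegative at $t=0$, it remains so. Data with this property and satisfying the above conditions exist.
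\end{theorem}

The closure relations therefore hold for the kinetic solution itself. Let $V^\ep=\sum_sm_s\int vF_s^\ep dv\big/\sum_sm_s\int F_s^\ep dv$ be the bulk velocity, and let $w=v-V^\ep$.

\begin{corollary}\label{closure}
Uniformly on $[0,T]\times\mathbb T^3$,
\begin{align*}
\sum_sm_s\int\big(w\otimes w-\tfrac13|w|^2I\big)F_s^\ep\,dv&=-\ep^2\bet(B)\nabla u+O(\ep^3),\\
\frac12\sum_sm_s\int w|w|^2F_s^\ep\,dv&=-\ep^2\bka(B)\nabla\theta+O(\ep^3).
\end{align*}
\end{corollary}

\begin{remark}
We comment on the scope of Theorem \ref{main}.
\begin{itemize}
\item[(i).] All smooth data with $\dv u=\dv B=0$ launch a smooth solution of \eqref{Brag} on some time interval; see Appendix B. No smallness is required. The field $B$ may vanish at some points, and it may be large and far from constant.
\item[(ii).] The ratio of gyrofrequency to collision frequency is arbitrary but stays bounded as $\ep\to0$. The mass ratio is also fixed, so the species share one temperature. We do not treat the compressible two-temperature system of \cite{Br}, nor Coulomb collisions.
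\item[(iii).] Condition \eqref{data} prepares the data to high order and excludes initial layers. We have not tried to lower the exponent $61$.
\end{itemize}
\end{remark}

\subsection{Main ideas}
We use the nonlinear energy method of Guo \cite{G03,G06} together with a truncated expansion, as in \cite{Ca,DEL}. Many fluid limits of the Vlasov-Maxwell-Boltzmann system and its Landau analogue have been justified: see \cite{AS,Ja,JLei,JLuo,LXZ} for incompressible limits and \cite{DYY,WXZ} for compressible ones. The closest to ours is the derivation of incompressible resistive MHD by Zhang \cite{Zh}. In these works gyration is slower than collisions, and the viscous limits have constant scalar transport coefficients.

Formal derivations of MHD models and of magnetized transport can be found in \cite{Br,CC,GMM,JM}. Anisotropic diffusion has been derived rigorously from a linear Boltzmann equation in a prescribed magnetic field \cite{BE}. We know of no earlier proof of Braginskii's closure from a nonlinear kinetic equation with a self-consistent field.

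The main difficulty lies in the linearized problem. Let $[h,e,b]$ be the deviation from the expansion. The natural energy and dissipation are
\[
\|h\|^2+c^{-2}\|e\|^2+\|b\|^2\qquad\text{and}\qquad\ep^{-2}\|h^\perp\|_\nu^2 .
\]
The singular part of the Lorentz force can be symmetrized with the local Maxwellian, as in \cite{Ca,GJ}; we truncate this weight at large velocities. What remains is the action of $e$ on the non-Maxwellian part of the background, which is the very part that carries the viscous stress. It produces a term
\begin{equation}\label{bad}
(e,\Psi),\qquad\Psi=\langle\varphi,h\rangle,\qquad\|\Psi\|\lesssim\|h^\perp\|+\ep\|h\| .
\end{equation}
Estimating \eqref{bad} by the energy and the dissipation costs a factor $c\ep$. This is acceptable only when light is no faster than the thermal particles.

Our way around this comes from the work of Jiang, Lei and Zhao \cite{JLZ} on the Vlasov-Poisson-Boltzmann limit, where the control of the field also degenerates as $c\to\infty$. They isolate the combination \eqref{comoving}. Then they solve a moment equation for it, so that the uncontrolled field becomes the time derivative of a moment plus controlled terms \cite[Section 3.2]{JLZ}. They also expand the solution far enough for the remainder to absorb negative powers of the small parameter. We use all three devices.

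The substitution in \cite{JLZ} costs one spatial derivative. That is harmless there, because it is applied below the top order. The term \eqref{bad} occurs at every order, including the top one, so we need a version without loss. We combine the equation for the current with the laws of Gauss and Faraday and obtain
\begin{equation}\label{idea}
(\sigma-\gamma_1\lambda^2\Delta)e=\partial_t\big(\ep^2j^h-\gamma_1\lambda^2\curl b\big)+\ep\gamma_2\nabla p^h+\cdots,\qquad\gamma_1>0 .
\end{equation}
Related combinations appear in asymptotic-preserving schemes \cite{DD}. Inverting the left side of \eqref{idea} removes the loss below the Debye length. The pressure term is present when $m_+\ne m_-$, and we bound it by a compensating functional in the manner of Kawashima \cite{Ka}. Integration by parts in time then replaces the factor $c\ep$ by $c\ep^2\le c_*$.

Section 3 contains the proof of Theorem \ref{main} and Corollary \ref{closure}. Appendix A treats the collision operator and the transport tensors. Appendix B constructs the expansion.

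\section{The proof of Theorem \ref{main}}
We start from the following expansion, which is built in Appendix B.

\begin{proposition}\label{approx}
For $0<\ep\le1$ and $c\ge\ep^{-1}$ there is a smooth triple $[\bar f,\bar E,\bar B]$ on $[0,T]$ which solves \eqref{EB} exactly and solves \eqref{f} with an error $O(\ep^{N+2})$. It satisfies
\begin{gather*}
\bar f=f_*+O(\ep),\qquad\Pi\bar f=\ep g_*+O(\ep^2),\qquad j^{\bar f},\,\rho^{\bar f}=O(\ep^2),\\
\bar B=B+O(\ep),\qquad\bar E=-u\times B+O(\ep).
\end{gather*}
All these bounds hold for every $(t,x)$-derivative and in every seminorm of $\cG$.
\end{proposition}

Put $\bar F=\mu+\ep\sm\bar f$ and $\bar u=u^{\bar f}$, and write the solution as $[\bar f+h,\bar E+e,\bar B+b]$. Then $[h,e,b]$ satisfies \eqref{EB} and
\begin{equation}\label{h}
\ep^2\partial_th+\ep v\cdot\nabla_xh+Lh+(\ep\bar E+v\times\bar B)\cdot\sD h+\ep^{-1}(\ep e+v\times b)\cdot\Xi-\ep\bar\Gamma h=\ep^2r,
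\end{equation}
where
\[
\Xi=-\xi+\ep\sD\bar f=\mu^{-1/2}\frac qm\nabla_v\bar F,\qquad\bar\Gamma h=\Gamma(\bar f,h)+\Gamma(h,\bar f).
\]
The source is
\begin{equation}\label{r}
r=r_0+r_{\rm nl},\qquad r_0=O(\ep^N),\qquad r_{\rm nl}=\ep^{-1}\Gamma(h,h)-\ep^{-2}(\ep e+v\times b)\cdot\sD h .
\end{equation}

Up to and including Proposition \ref{L2}, the source $r$ is arbitrary. As usual, we derive the estimates for smooth solutions and extend them by approximation. We assume \eqref{range} with $c_*\le1$, and we take $\ep$ small. Define
\begin{gather*}
\cE=\|h\|^2+c^{-2}\|e\|^2+\|b\|^2,\qquad\cE^\sharp(t)=\sup_{[0,t]}\cE,\\
\cY=\cE^{1/2}+\|r\|_*,\qquad\cX=\cY+\ep^{-1}\|h^\perp\|_\nu .
\end{gather*}
We shall often use $\|j^h\|\lesssim\|h^\perp\|\lesssim\ep\cX$ and $\|h\|_\nu\lesssim\cY+\ep\cX$.

\subsection{Macro-structure for $[h,e,b]$}
In what follows, $\cO$ denotes any function of $(t,x)$ with $\|\cO\|\lesssim c\ep\cY$.

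\begin{lemma}\label{moment}
For every test function $\varphi$,
\[
\ep^2\partial_t\langle\varphi,h\rangle+\ep\dv\langle v\varphi,h\rangle=e\cdot\langle\xi,\varphi\rangle+\cO .
\]
\end{lemma}
\begin{proof}
Pair \eqref{h} with $\varphi$, and move $L$ and $\sD$ onto $\varphi$. Note that $\ep^{-1}(v\times b)\cdot\Xi=(v\times b)\cdot\sD\bar f$. Use the second bound in \eqref{tri} for $\bar\Gamma h$. The terms not displayed then have norm $\lesssim\|h\|+\|b\|+\ep\|e\|+\|r\|_*$. This is $\lesssim c\ep\cY$, because $c\ep\ge1$.
\end{proof}

Let $\mathsf S$ be the Fourier multiplier with symbol
\[
\mathsf s(k)=\frac{\ep|k|}{(1+\lambda^2|k|^2)^{1/2}}\le\min\{\ep|k|,c\},
\]
and set $\cZ=(c\ep)^{-1}\big(\|\mathsf Sp^h\|+\|\mathsf S\theta^h\|\big)$.

\begin{lemma}\label{kawa}
For $0\le t\le T$,
\[
\int_0^t\cZ^2\lesssim\ep\,\cE^\sharp(t)+\int_0^t\cX^2 .
\]
\end{lemma}
\begin{proof}
Apply Lemma \ref{moment} to the components of $mv\sm$, $\bA$, $\bB$, $m|v|^2\sm$ and $(m|v|^2-3)\sm$. All of them are orthogonal to $\xi$. Take the Fourier coefficient at $k\ne0$, and put $\omega=k/|k|$ and
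\[
y=\omega\cdot\hat u^h,\qquad y_A=\omega\cdot\langle\bA,\hat h\rangle\omega,\qquad y_B=\omega\cdot\langle\bB,\hat h\rangle,\qquad p=\hat p^h,\qquad\vartheta=\hat\theta^h .
\]
Let $D=\ep|k|^{-1}\partial_t$. Let $R=|\hat h^\perp|_2+(\ep|k|)^{-1}\sum|\hat\cO|$, where the sum runs over the finitely many errors involved. With $n'=\sum_sn_s/m_s$, the Gaussian moments give
\begin{gather*}
\varrho Dy+ip=O(R),\qquad Dy_A+\tfrac43n\,iy=O(R),\qquad Dy_B+\tfrac52n'\,i\vartheta=O(R),\\
|Dp|+|D\vartheta|\lesssim|y|+R,\qquad|y_A|+|y_B|\lesssim R .
\end{gather*}
Consequently
\begin{align*}
D\operatorname{Im}(y_A\bar y)&=-\tfrac43n|y|^2+O\big(R(|y|+|p|+R)\big),\\
D\operatorname{Im}(\varrho y\bar p)&=-|p|^2+O\big(R|p|+|y|^2+R^2\big),\\
D\operatorname{Im}(y_B\bar\vartheta)&=-\tfrac52n'|\vartheta|^2+O\big(R(|\vartheta|+|y|+R)\big).
\end{align*}
Add the last two identities to a large multiple of the first. We obtain $I_k$ with $|I_k|\lesssim|\hat h|_2^2$ and
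\[
DI_k+C^{-1}\big(|p|^2+|\vartheta|^2\big)\le CR^2 .
\]
Multiply by $\mathsf s(k)^2$, sum over $k$ and integrate in time. Since
\[
\mathsf s^2\ep|k|^{-1}\le c\ep^2,\qquad\mathsf s^2R^2\lesssim c^2|\hat h^\perp|_2^2+\sum|\hat\cO|^2,
\]
we find $c^2\ep^2\int_0^t\cZ^2\lesssim c\ep^2\cE^\sharp+c^2\ep^2\int_0^t\cX^2$. It remains to use $c^{-1}\le\ep$.
\end{proof}

\subsection{A key estimate related to the electric field $e(t,x)$}
We first make \eqref{idea} precise.

\begin{lemma}\label{ohm}
One can write $e=\partial_tY+Z$ and $\nabla Y=\mathsf SW$, where
\[
\|Y\|\lesssim\ep^2\|j^h\|+\lambda\|b\|,\qquad\|W\|\lesssim\ep\|j^h\|+c^{-1}\|b\|,\qquad\|Z\|\lesssim c\ep(\cX+\cZ).
\]
\end{lemma}
\begin{proof}
Define $\gamma_1,\gamma_2$ by $q_s/m_s=\gamma_1q_s+\gamma_2$ for both $s$. Then $\gamma_1>0$, because $q_+>0>q_-$. By neutrality,
\[
\langle v_l\xi_i,\bP h\rangle=\delta_{il}\sum_s\frac{q_sn_s}{m_s}(a_s^h+\theta^h)=\delta_{il}(\gamma_1\rho^h+\gamma_2p^h).
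\]
Lemma \ref{moment} with $\varphi=\xi_i$ therefore reads
\[
\sigma e=\ep^2\partial_tj^h+\ep\nabla(\gamma_1\rho^h+\gamma_2p^h)+\ep\dv\langle v\otimes\xi,h^\perp\rangle+\cO .
\]
The laws of Gauss and Faraday give
\[
\ep\nabla\rho^h=\lambda^2\nabla\dv e=\lambda^2\Delta e-\lambda^2\partial_t\curl b .
\]
With $\mathsf A=(\sigma-\gamma_1\lambda^2\Delta)^{-1}$, we thus have $e=\partial_tY+Z$ for
\[
Y=\mathsf A\big(\ep^2j^h-\gamma_1\lambda^2\curl b\big),\qquad Z=\mathsf A\big(\ep\gamma_2\nabla p^h+\ep\dv\langle v\otimes\xi,h^\perp\rangle+\cO\big).
\]
The three bounds follow from $\mathsf s\le c$ and
\[
\frac{\lambda^2|k|}{1+\lambda^2|k|^2}\le\lambda,\qquad\frac{\ep|k|}{1+\lambda^2|k|^2}\le\mathsf s(k),\qquad\frac{\lambda^2|k|^2}{1+\lambda^2|k|^2}\le\frac{\mathsf s(k)}c .\qedhere
\]
\end{proof}

We can now bound terms of the form \eqref{bad}.

\begin{lemma}\label{key}
Let $\varphi=(\varphi_1,\varphi_2,\varphi_3)$ be a test function. Assume that there is a matrix $C_{il}(t,x)$, uniformly bounded with all its derivatives, such that
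\begin{equation}\label{S}
|\langle\varphi_i,g\rangle|+\big|\langle v_l\varphi_i,g\rangle-C_{il}\theta^g\big|\lesssim\ep|g|_2\qquad\text{for all }g\in\cN .
\end{equation}
Then $\Psi=\langle\varphi,h\rangle$ satisfies
\[
\Big|\int_0^t(e,\Psi)\Big|\lesssim\ep^2\cE^\sharp(t)+\int_0^t(c\ep^2\cX+\cY)(\cX+\cZ).
\]
\end{lemma}
\begin{proof}
Put $\Psi_{il}=\langle v_l\varphi_i,h\rangle$. By \eqref{S},
\begin{equation}\label{Psi}
\|\Psi\|+\|\Psi_{il}-C_{il}\theta^h\|\lesssim\ep\cX .
\end{equation}
Choosing $g=q\sm$ in \eqref{S} shows that $\langle\xi_l,\varphi_i\rangle=O(\ep)$. Hence Lemma \ref{moment} gives
\[
\ep^2\partial_t\Psi_i+\ep\sum_l\partial_l\Psi_{il}=\cO .
\]
Insert Lemma \ref{ohm} and integrate by parts in $t$ and in $x$:
\[
\int_0^t(e,\Psi)=(Y,\Psi)\Big|_0^t+\int_0^t\Big\{(Z,\Psi)-\ep^{-2}(Y,\cO)-\ep^{-1}\sum_{i,l}(\partial_lY_i,\Psi_{il})\Big\}.
\]
Since $\lambda\le\ep^2$, the boundary term is $O(\ep^2\cE^\sharp)$. Next,
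\[
|(Z,\Psi)|\lesssim c\ep^2(\cX+\cZ)\cX,\qquad\ep^{-2}|(Y,\cO)|\lesssim\big(c\ep\|j^h\|+\|b\|\big)\cY\lesssim(c\ep^2\cX+\cY)\cY .
\]
We also have $\|\nabla Y\|\le c\|W\|\lesssim c\ep^2\cX+\cY$. By \eqref{Psi},
\[
\ep^{-1}\big|(\partial_lY_i,\Psi_{il}-C_{il}\theta^h)\big|\lesssim(c\ep^2\cX+\cY)\cX .
\]
Finally, $|\mathsf s(k)-\mathsf s(k')|\le\ep|k-k'|$. Expanding $C_{il}$ in a Fourier series, we get
\[
\|\mathsf S(C_{il}\theta^h)\|\lesssim\|\mathsf S\theta^h\|+\ep\|\theta^h\|\lesssim c\ep(\cZ+\cY).
\]
Therefore
\[
\ep^{-1}\big|(\partial_lY_i,C_{il}\theta^h)\big|\le\ep^{-1}\|W\|\,\|\mathsf S(C_{il}\theta^h)\|\lesssim(c\ep^2\cX+\cY)(\cZ+\cY).
\]
Since $\cY\le\cX$, the lemma follows.
\end{proof}

\subsection{Lyapunov-type inequalities for $[h,e,b]$}
Let $\Theta=1+\ep\theta^{\bar f}$, and introduce the local Maxwellian
\[
\mathcal M_s=n_s(1+\ep a_s^{\bar f})\Big(\frac{m_s}{2\pi\Theta}\Big)^{3/2}e^{-m_s|v-\ep\bar u|^2/(2\Theta)} .
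\]
Fix a smooth $\chi:[0,\infty)\to[0,1]$ that equals $1$ on $[0,1]$ and vanishes on $[2,\infty)$. Our weight is
\[
\Lambda=1+\chi(\ep^{1/2}|v|^2)(\Lambda^*-1),\qquad\Lambda^*=\Theta\mu/\mathcal M .
\]
The function $\log\Lambda^*$ is a quadratic polynomial in $v$ with coefficients $O(\ep)$. Hence every derivative $\partial$ in $(t,x,v)$, including the one of order zero, satisfies
\begin{equation}\label{Lam}
|\partial(\Lambda-1)|\lesssim\ep\langle v\rangle^2\mathbf 1_{|v|\le2\ep^{-1/4}}\lesssim\ep^{1/2}.
\end{equation}

\begin{lemma}\label{weight}
We have $\Lambda\Xi=-q(v-\ep\bar u)\sm+\ep^2\varphi$, where $\varphi$ is a test function satisfying \eqref{S} with a symmetric matrix $C_{il}$.
\end{lemma}
\begin{proof}
Since $\bar f^\perp=O(\ep)$, Taylor's formula gives $\bar F=\mathcal M+\ep^2\sm\,G$ with a test function $G$. The distributions $\bar F_s$ and $\mathcal M_s$ have the same density. Their currents are $\ep j^{\bar f}$ and $\ep^2\bar u\rho^{\bar f}$. Thus
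\begin{equation}\label{G}
\int\sqrt{\mu_s}\,G_s\,dv=0,\qquad\langle\xi,G\rangle=O(\ep).
\end{equation}
Moreover,
\[
\Lambda^*\mu^{-1/2}\frac qm\nabla_v\mathcal M=-q(v-\ep\bar u)\sm .
\]
Replacing $\Lambda^*$ by $\Lambda$ changes this by a Gaussian tail supported in $|v|\ge\ep^{-1/4}$, which is smaller than any power of $\ep$. By \eqref{Lam}, it follows that $\varphi=\sD G+O(\ep)$ in the class of test functions.

Let $g=\psi\sm\in\cN$, so that $\nabla_v\psi=m(u^g+\theta^gv)$. Integrating by parts and using \eqref{G}, we obtain
\begin{align*}
\langle\sD_iG,g\rangle&=-\big\langle q\sm\,G,\,u_i^g+\theta^gv_i\big\rangle=O(\ep|g|_2),\\
\langle v_l\sD_i G,g\rangle&=-\theta^g\big\langle q\sm\,G,\ \tfrac12\delta_{il}|v|^2+v_iv_l\big\rangle+O(\ep|g|_2).\qedhere
\end{align*}
\end{proof}

\begin{proposition}\label{L2}
If $c_*$ and $\ep$ are small enough, then for $0\le t\le T$,
\[
\cE^\sharp(t)+\ep^{-2}\int_0^t\|h^\perp\|_\nu^2\lesssim\cE(0)+\int_0^t\Big\{\|r\|_*^2+|(r,\Lambda h)|\Big\}.
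\]
\end{proposition}
\begin{proof}
Take the inner product of \eqref{h} with $\ep^{-2}\Lambda h$. Call a term \emph{admissible} if it is $O(\ep^{1/2}\cX^2+\cX\cY)$.

\medskip\noindent{\bf Step 1:} \emph{Transport and collisions.} By \eqref{Lam},
\[
|\partial_t\Lambda|+\ep^{-1}|v\cdot\nabla_x\Lambda|\lesssim\langle v\rangle^3\mathbf 1_{|v|\le2\ep^{-1/4}}.
\]
The integral of this against $h^2$ is $\lesssim\|h\|^2+\ep^{-1/2}\|h^\perp\|_\nu^2$. So the first two terms of \eqref{h} give $\frac12\frac d{dt}(\Lambda h,h)$ and admissible terms.

Again by \eqref{Lam}, $\|(\Lambda-1)h\|_\nu\lesssim\ep\cY+\ep^{3/2}\cX$. Together with \eqref{coer} and \eqref{tri}, this shows that
\[
\ep^{-2}(Lh,\Lambda h)\ge\sigma_0\ep^{-2}\|h^\perp\|_\nu^2-C\cX(\cY+\ep^{1/2}\cX).
\]
Since $\bar\Gamma h\perp\cN$, we also have
\[
\ep^{-1}|(\bar\Gamma h,\Lambda h)|=\ep^{-1}\big|(\bar\Gamma h,h^\perp+(\Lambda-1)h)\big|\lesssim(\cY+\ep\cX)\cX .
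\]

\medskip\noindent{\bf Step 2:} \emph{The background force.} After integration by parts in $v$, this term equals
\[
-\frac1{2\ep^2}\Big(\frac qm\,\mathcal F\,h,\ h\Big),\qquad\mathcal F=(\ep\bar E+v\times\bar B)\cdot(\nabla_v\Lambda+mv\Lambda).
\]
For $|v|\le\ep^{-1/4}$ we have $\nabla_v\Lambda+mv\Lambda=m\Lambda(v-\ep\bar u)/\Theta$. There
\[
\mathcal F=\ep\,m\Lambda\Theta^{-1}(\bar E+\bar u\times\bar B)\cdot(v-\ep\bar u)=O(\ep^2\langle v\rangle),
\]
because $\bar E+\bar u\times\bar B=O(\ep)$.

For $|v|\ge\ep^{-1/4}$ we have $\mathcal F=O(\ep\langle v\rangle)$. Indeed, $v\times\bar B\cdot\nabla_v$ annihilates the radial cutoff, and it maps $\Lambda^*$ to $-\ep m\Lambda^*\Theta^{-1}(v\times\bar B)\cdot\bar u$. In this region $\bP h$ is smaller than any power of $\ep$ relative to $h$. The whole term is thus $\lesssim\|h\|_\nu^2+\ep^{-1}\|h^\perp\|_\nu^2$, which is admissible.

\medskip\noindent{\bf Step 3:} \emph{The perturbed force.} We use Lemma \ref{weight} and the identity
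\[
(\ep e+v\times b)\cdot(v-\ep\bar u)=\ep(e+\bar u\times b)\cdot(v-\ep\bar u).
\]
With $\Psi=\langle\varphi,h\rangle$, the contribution of $\Xi$ is
\begin{equation}\label{three}
-\ep^{-2}\big(e+\bar u\times b,\ j^h-\ep\bar u\rho^h\big)+(e,\Psi)+\ep^{-1}\big((v\times b)\cdot\varphi,h\big).
\end{equation}
The last term involves only the antisymmetric part of $\Psi_{il}$. As $C_{il}$ is symmetric, \eqref{Psi} bounds it by $C\cX\cY$.

By \eqref{EB}, the first term of \eqref{three} equals
\[
\big(e+\bar u\times b,\ c^{-2}\partial_te-\curl b+c^{-2}\bar u\dv e\big).
\]
Using Faraday's law and $\dv b=0$, we rewrite it as
\begin{align*}
&\frac d{dt}\Big\{\tfrac12c^{-2}\|e\|^2+\tfrac12\|b\|^2+c^{-2}(\bar u\times b,e)\Big\}-c^{-2}(\partial_t\bar u\times b,e)\\
&\qquad+\Big(\bar u,\ \dv\big\{c^{-2}(e\otimes e-\tfrac12|e|^2I)+b\otimes b-\tfrac12|b|^2I\big\}\Big).
\end{align*}
After an integration by parts in the last term, everything except the time derivative is $O(\cE)$.

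\medskip\noindent{\bf Step 4:} The functional
\[
\widetilde\cE=(\Lambda h,h)+c^{-2}\|e\|^2+\|b\|^2+2c^{-2}(\bar u\times b,e)
\]
is equivalent to $\cE$. We have shown that
\[
\frac12\frac{d\widetilde\cE}{dt}+\sigma_0\ep^{-2}\|h^\perp\|_\nu^2\le C(\ep^{1/2}\cX^2+\cX\cY)-(e,\Psi)+(r,\Lambda h).
\]
Integrate in time, and apply Lemmas \ref{key} and \ref{kawa} and Young's inequality. For each $\delta\in(0,1)$,
\[
\cE^\sharp+\int_0^t\cX^2\le C\cE(0)+C\ep\,\cE^\sharp+C(\ep^{1/2}+c_*+\delta)\int_0^t\cX^2+C_\delta\int_0^t\cY^2+C\int_0^t|(r,\Lambda h)| .
\]
Choose $\delta$, $c_*$ and $\ep$ small enough to absorb the second and third terms on the right. Gronwall's lemma finishes the proof.
\end{proof}

We turn to derivatives. From now on $r$ is given by \eqref{r}. For $0\le\ell\le4$ and $1\le k\le\ell$, set
\begin{align*}
A_{\ell,0}(t)^2&=\sum_{|\alpha|=\ell}\Big\{\sup_{[0,t]}\cE[\partial^\alpha h,\partial^\alpha e,\partial^\alpha b]+\ep^{-2}\int_0^t\|\partial^\alpha h^\perp\|_\nu^2\Big\},\\
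A_{\ell,k}(t)^2&=\sum_{|\alpha|=\ell-k}\Big\{\sup_{[0,t]}\|\nabla_v^k\partial^\alpha h\|^2+\ep^{-2}\int_0^t\|\nabla_v^k\partial^\alpha h\|_\nu^2\Big\}.
\end{align*}
Put $S_\ell=\sum_{0\le k\le\ell'\le\ell}A_{\ell',k}$, with the conventions $S_{-1}=0$ and $A_{\ell,\ell+1}=0$.

\begin{lemma}\label{high}
Assume \eqref{data} and $S_4(t)\le1$. Then for $0\le\ell\le4$,
\[
S_\ell^2\lesssim\Delta_\ell:=\ep^{-8}\big(S_{\ell-1}^2+\ep^{2N}+S_4^3\big).
\]
\end{lemma}
\begin{proof}
We begin with the nonlinear terms. Let $\partial$ be a derivative in $(x,v)$ of order at most four, and let $\Lambda'$ be $1$ or $\Lambda$. Then
\begin{equation}\label{nl}
\int_0^t|(\partial r_{\rm nl},\Lambda'\partial h)|\lesssim\ep^{-3}S_4^3,\qquad\|\partial^\alpha r_{\rm nl}\|_*\lesssim\ep^{-3}S_4^2\quad(|\alpha|\le4).
\end{equation}
To see this, integrate by parts in the term $(\ep e+v\times b)\cdot\sD\partial h$, which contains all derivatives of order five. In every other product, one factor has at most two derivatives and is bounded in $L^\infty_x$ through $H^2_x\subset L^\infty_x$. Now use \eqref{tri}, $\|e\|_{H^4}\lesssim\ep^{-2}S_4$ and $\int_0^t\|\partial h\|_\nu^2\lesssim S_4^2$.

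\medskip\noindent{\bf Step 1:} \emph{Mixed derivatives.} Let $k\ge1$, $|\alpha|=\ell-k$ and $H=\nabla_v^k\partial^\alpha h$. Apply $\nabla_v^k\partial^\alpha$ to \eqref{h} and pair with $\ep^{-2}H$.

By \eqref{coer} and $\|\bP H\|\lesssim\|\partial^\alpha h\|$, the term $LH$ yields the dissipation $\ep^{-2}\|H\|_\nu^2$, up to terms of total order less than $\ell$. By \eqref{Leib}, the commutator with $L$ is also of lower order.

The term in which no $x$-derivative falls on $\bar B$ vanishes:
\[
\big(\nabla_v^kR_{\bar B}\partial^\alpha h,\ \nabla_v^k\partial^\alpha h\big)=0 .
\]
This is because $R_{\bar B}$ generates rotations of $v$, which preserve $|\nabla_v^kg|_2$. The terms $\bar E\cdot\sD H$ and $\bar\Gamma H$ contribute $O(\ep^{-1}\|H\|_\nu^2)$ and are absorbed.

Only two kinds of commutators have total order $\ell$. Those with a single $x$-derivative on $\bar E$ or $\bar B$, and no other derivative on the coefficient, are bounded by
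\[
C\ep^{-2}\|\nabla_v^{k+1}\nabla_x^{\ell-k-1}h\|_\nu\|H\|_\nu .
\]
They are absent when $k=\ell$. Those coming from $v\cdot\nabla_x$ are bounded by
\[
C\ep^{-1}\|\nabla_v^{k-1}\nabla_x^{\ell-k+1}h\|\,\|H\| .
\]
The fields $e,b$ appear linearly with at most $\ell-1$ derivatives, and contribute $O(\ep^{-4}S_{\ell-1}\|H\|)$. Using also \eqref{nl} and Young's inequality, we get
\[
A_{\ell,k}^2\lesssim A_{\ell,k+1}^2+\int_0^t\|\nabla_v^{k-1}\nabla_x^{\ell-k+1}h\|^2+\Delta_\ell .
\]
The integral is $\lesssim\ep^2A_{\ell,k-1}^2$ if $k\ge2$, and $\lesssim\int_0^tA_{\ell,0}^2$ if $k=1$. Descending from $k=\ell$ and absorbing the terms with the factor $\ep^2$, we obtain
\begin{equation}\label{mixed}
\sum_{k=1}^\ell A_{\ell,k}^2\lesssim\int_0^tA_{\ell,0}^2+\Delta_\ell .
\end{equation}

\medskip\noindent{\bf Step 2:} \emph{Spatial derivatives.} Let $|\alpha|=\ell$. Then $\partial^\alpha[h,e,b]$ satisfies \eqref{EB} and \eqref{h} with source $\partial^\alpha r+r_1+r_2$. Here
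\[
r_1=-\ep^{-2}\sum_i\alpha_i(\ep\partial_i\bar E+v\times\partial_i\bar B)\cdot\sD\,\partial^{\alpha-\mathbf e_i}h ,
\]
where $\mathbf e_i$ is the $i$-th unit multi-index. The remaining commutators form $r_2$. They have total order less than $\ell$, and $\int_0^t\|r_2\|_{\nu^{-1}}^2\lesssim\ep^{-8}S_{\ell-1}^2$.

Integration by parts in $v$ gives $\|r_1\|_*\lesssim\ep^{-2}S_{\ell-1}$. Splitting $\partial^\alpha h=\partial^\alpha h^\perp+\bP\partial^\alpha h$, we find
\[
\int_0^t|(r_1,\Lambda\partial^\alpha h)|\lesssim\int_0^t\Big\{\|r_1\|_{\nu^{-1}}\|\partial^\alpha h^\perp\|_\nu+\|r_1\|_*\|\partial^\alpha h\|\Big\}\lesssim\big(A_{\ell,1}+\ep^{-2}S_{\ell-1}\big)A_{\ell,0}.
\]
Proposition \ref{L2}, together with \eqref{nl} and \eqref{mixed}, now gives
\[
A_{\ell,0}^2\lesssim A_{\ell,1}^2+\Delta_\ell\lesssim\int_0^tA_{\ell,0}^2+\Delta_\ell .
\]
Since $\Delta_\ell$ is nondecreasing in $t$, Gronwall's lemma and \eqref{mixed} complete the proof.
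\end{proof}

\subsection{The proof of Theorem \ref{main}}
For fixed $\ep$ and $c$, local existence, uniqueness and nonnegativity follow from the iteration scheme of \cite{G03}. That scheme freezes the field, the gain term and the collision frequency at the previous iterate. It uses Lemma \ref{coll} and the smallness of $\ep\|f\|_{H^4}+\ep\|E\|_{H^4}$. The size of $B$ enters only through commutators with $R_B$. As in Step 1 above, these either lower the total order or trade an $x$-derivative for a $v$-derivative. They are absorbed by weighting the derivatives accordingly, so they affect only the length of the time step. The solution therefore continues as long as $cS_4\le1$.

Iterating Lemma \ref{high} from $\ell=0$ to $\ell=4$ gives
\[
S_4^2\le C\ep^{-40}\big(\ep^{2N}+S_4^3\big)\qquad\text{as long as }S_4\le1 .
\]
The function $S_4$ is continuous, and $S_4(0)\lesssim\ep^N$. While $S_4\le\ep^{81/2}$, the cubic term can be absorbed, and $S_4\le C\ep^{N-20}\le C\ep^{41}$. For small $\ep$ this improves the assumed bound, and $cS_4\lesssim\ep^{38}$. So the solution exists on $[0,T]$, and
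\[
\sup_{[0,T]}\|[h,e,b]\|_{H^4}\lesssim\ep^{39}.
\]
With Proposition \ref{approx}, this proves \eqref{rate}.

It remains to exhibit nonnegative data. Let $A=8(N+1)$ and $\chi_\ep=\chi\big(m|v|^2/(A|\log\ep|)\big)$. On the support of $\chi_\ep$ we have $\mu\gtrsim\ep^A$. Since $|\bar f|\lesssim\mu^{\frac12-\frac1{2A}}$, it follows that $\ep|\chi_\ep\bar f|\lesssim\ep^{1/2}\sm$. On the support of $1-\chi_\ep$ we have $\mu\lesssim\ep^{A/2}$, and so $\|(1-\chi_\ep)\bar f\|_{H^4}\lesssim\ep^{N+1}$.

Choose $\psi\in C_c^\infty$ with $\rho^\psi=1$, and take
\[
f_0^\ep=\chi_\ep\bar f(0)+\rho^{(1-\chi_\ep)\bar f(0)}\,\psi,\qquad E_0^\ep=\bar E(0),\qquad B_0^\ep=\bar B(0).
\]
For small $\ep$ these data satisfy the constraints, \eqref{data} and $F^\ep(0)\ge\mu/2$. \qed

\begin{proof}[Proof of Corollary \ref{closure}]
Write $u^\ep=u^{f^\ep}$. By \eqref{rate} and Sobolev's inequality,
\[
u^\ep=u+O(\ep),\qquad a_s^{f^\ep}=-\theta+O(\ep),\qquad p^{f^\ep}=O(\ep),\qquad V^\ep=\ep u^\ep+\ep^2\theta u+O(\ep^3).
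\]
Also $j^{f^\ep}=O(\ep^2)$. Expanding in $V^\ep$, we see that up to $O(\ep^3)$ the two moments equal
\[
\ep^2\Big\{\langle\bA,g_*\rangle-\varrho\big(u\otimes u-\tfrac13|u|^2I\big)\Big\}\qquad\text{and}\qquad\ep^2\langle\bB,g_*\rangle+\tfrac52n(\ep u^\ep-V^\ep).
\]
Now use \eqref{flux} below.
\end{proof}

\section{Appendix}

\subsection{Appendix A}
We use the following known facts for hard sphere mixtures with unequal masses \cite{ABT,BD}. The operator $L$ is symmetric and commutes with $O(3)$. It has the form $L=\nu-K$, where $\nu\sim\langle v\rangle$ is radial and $K$ is bounded on $L^2$. Its null space is $\cN$, and for some $\sigma_0>0$,
\begin{equation}\label{coer}
\langle Lg,g\rangle\ge\sigma_0|g^\perp|_\nu^2 .
\end{equation}
The conservation laws give $\Gamma(f,g)+\Gamma(g,f)\perp\cN$.

Define
\[
\Gamma^\beta_s(f,g)=\sum_rd_{sr}\int|(v-v_*)\cdot\omega|\,(\partial_\beta\sqrt{\mu_r})(v_*)\,\{f_s(v')g_r(v_*')-f_s(v)g_r(v_*)\}\,d\omega\,dv_* .
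\]
Then $\Gamma^0=\Gamma$. The collision map commutes with translations of $(v,v_*)$, so
\begin{equation}\label{Leib}
\partial_\beta\Gamma(f,g)=\sum_{\beta_0+\beta_1+\beta_2=\beta}\frac{\beta!}{\beta_0!\beta_1!\beta_2!}\,\Gamma^{\beta_0}(\partial_{\beta_1}f,\partial_{\beta_2}g).
\end{equation}

\begin{lemma}\label{coll}
Let $w=\min\{e^{\tau m|v|^2/2},M\}$ with $\tau\ge0$ and $1\le M\le\infty$. Uniformly in $\tau$ and $M$,
\begin{equation}\label{tri}
|w\Gamma^\beta(f,g)|_{\nu^{-1}}\lesssim|wf|_2|wg|_\nu+|wf|_\nu|wg|_2,\qquad|\langle v\rangle^{-1}\Gamma^\beta(f,g)|_2\lesssim|f|_2|g|_2 .
\end{equation}
Moreover, $\Gamma$ maps $\cG\times\cG$ into $\cG$.
\end{lemma}
\begin{proof}
Conservation of energy gives $w_s(v)\le w_s(v')w_r(v_*')$, which reduces the first bound to the case $w=1$. Apply the Cauchy-Schwarz inequality in $(v_*,\omega)$, using
\[
\int|v-v_*|^i\,|\partial_\beta\sqrt{\mu_r}(v_*)|^2dv_*\lesssim\langle v\rangle^i
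\]
with $i=1$ for the first bound and $i=2$ for the second. Then integrate in $v$. The map $(v,v_*)\mapsto(v',v_*')$ preserves Lebesgue measure and $|v-v_*|$, and \eqref{tri} follows.

The last claim follows from \eqref{Leib}, \eqref{tri} and rotation invariance. The latter implies that degrees of spherical harmonics at most add.
\end{proof}

\begin{lemma}\label{cell}
For $S\in\cV\cap\cG$, the equation $\cL_Bg=S$ has a unique solution $g\in\cV\cap\cG$. It depends smoothly on $B$ in each seminorm of $\cG$.
\end{lemma}
\begin{proof}
Work in the space of functions whose spherical harmonics have degree at most that of $S$. This space is invariant under $L$, $\Pi$ and $R_B$, and $R_B$ is bounded and skew-symmetric on it. By \eqref{coer} and the Lax-Milgram lemma there is a unique solution, and $|g|_\nu\lesssim|S|_2$. It satisfies
\[
(L+R_B)g=S+(I-\Pi)Lg,
\]
and the last term is a linear combination of the $\xi_i$.

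By \eqref{Leib}, the tensor $g_k=\nabla_v^kg$ solves $(L+\widetilde R_B)g_k=S_k$. Here $\widetilde R_B$ is skew-symmetric and commutes with radial weights, and $S_k$ involves only $S$ and derivatives of $g$ of order less than $k$. Since $|\bP g_k|_2\lesssim|g|_2$, \eqref{coer} gives $g_k\in L^2(\nu\,dv)$ by induction. To justify this step, convolve $g_{k-1}$ with a radial mollifier before differentiating. The convolution commutes with $\widetilde R_B$. Its commutator with $L$ is controlled, because the commutator of $L$ with translation by $y$ has norm $O(|y|)$ from $L^2(\nu\,dv)$ to $L^2(\nu^{-1}dv)$.

Now fix $0<\tau<\tau'<1/2$ and let $w$ be as in Lemma \ref{coll}, with $M<\infty$. Consider $\mathbf 1_{|v|>R}K$ as a map from $L^2(\nu w^{2a}dv)$ to $L^2(\nu^{-1}w^{2a}dv)$. For $a=0$ its norm is $O(R^{-1/2})$. For $a=\tau'/\tau$ it is bounded uniformly in $M$ and $R$, by \eqref{tri}. By interpolation, its norm for $a=1$ tends to zero as $R\to\infty$, uniformly in $M$. Pairing the equation for $g_k$ with $w^2g_k$ therefore gives
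\[
|wg_k|_\nu\lesssim|wS_k|_{\nu^{-1}}+|g_k|_2 .
\]
Letting $M\to\infty$ and inducting on $k$, we obtain $g\in\cG$. Smoothness in $B$ follows from the resolvent identity, since $R_B$ is linear in $B$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{structure}]
Smoothness comes from Lemma \ref{cell}. If $g=\cL_B^{-1}S$ with $S\ne0$, then $\langle S,g\rangle=\langle Lg,g\rangle>0$. This gives positivity.

Let $\phi$ be the azimuth of $v$ around $e_3$. Then $R_B=-|B|\Omega\,\partial_\phi$, and $\bA:W_k$ depends on $\phi$ through the factor $e^{ik\phi}$. Hence
\[
\cL_B^{-1}(\bA:W_k)=(L-ik|B|\Omega)^{-1}(\bA:W_k).
\]
The operator $(L-iy\Omega)^{-1}$ commutes with all rotations. By Schur's lemma,
\[
\big\langle\bA,(L-iy\Omega)^{-1}\bA:W\big\rangle=2\eta(y)W
\]
for all traceless symmetric $W$. This proves the formula for $\bet$, and the one for $\bka$ is obtained in the same way.

Finally, put $A=\bA_{12}$ and
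\[
X=\sum_{l=0}^2(i/y)^{l+1}(-\Omega^{-1}L)^l\Omega^{-1}A .
\]
Then $(L-iy\Omega)X=A+O(y^{-3})$, and the inverse is bounded uniformly in $y$ by \eqref{coer}. This gives the expansion of $\eta$, with $\eta_*=\langle L\Omega^{-1}A,\Omega^{-1}A\rangle$, since $\int(\bA_{12})_s^2dv=n_s$. The same argument applies to $\kappa$, with $\int(\bB_1)_s^2dv=5n_s/(2m_s)$.
\end{proof}

\subsection{Appendix B}
We prove Proposition \ref{approx}.

\medskip\noindent{\bf Step 1:} \emph{A reformulation that is regular in $\ep$.} Put $\delta=(c\ep)^{-2}\in(0,1]$. Choose constants $\alpha_s$ with $\sum_sm_sn_s\alpha_s=0$ and $\sum_sq_sn_s\alpha_s=1$. Given unknowns $U=[a,u,p,B,g,\mathsf E]$ with $g\in\cV$, define
\begin{equation}\label{param}
\begin{gathered}
E=-u\times B+\ep\mathsf E,\qquad J=\curl B-\ep^2\delta\,\partial_tE,\qquad\rho=\ep^3\delta\dv E,\\
a_s=a+\alpha_s\rho,\qquad n\theta=\ep p-\textstyle\sum_sn_sa_s,\\
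f_s=\big\{a_s+m_su\cdot v+\tfrac12(m_s|v|^2-3)\theta\big\}\sqrt{\mu_s}+\ep g_s+\ep^2\sigma^{-1}J\cdot\xi_s .
\end{gathered}
\end{equation}
Then $j^f=\ep^2J$ and $\rho^f=\rho$. So the laws of Amp\`ere and Gauss, and the conservation of charge, hold identically.

Take the mass, momentum and energy moments of \eqref{f}, apply $I-\bP$ to \eqref{f}, and use \eqref{comoving}. The remaining equations are equivalent to
\begin{align}
&\dv u+\ep\partial_ta=0,\label{B1}\\
&\varrho\partial_tu+\nabla p+\dv\langle\bA,g\rangle=J\times B+\ep^2\delta E\dv E,\label{B2}\\
&\partial_t\Big(\tfrac32\ep p-\tfrac52\textstyle\sum_sn_sa_s\Big)+\dv\langle\bB,g\rangle=\ep E\cdot J,\label{B3}\\
&\partial_tB+\curl E=0,\qquad\dv B=0,\label{B4}\\
&(I-\bP)\Big\{\ep\partial_tf+v\cdot\nabla_xf+(L+R_B)(g+\ep\sigma^{-1}J\cdot\xi)+E\cdot\sD f\Big\}=\mathsf E\cdot\xi+\Gamma(f,f).\label{B5}
\end{align}
These equations are polynomial in $\ep$, $\delta$, and $U$ and its derivatives.

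\medskip\noindent{\bf Step 2:} \emph{The leading order.} Set $\ep=0$. Then $a_s=a=-\theta$, and $f=f_*=\fg\sm$ as in \eqref{profiles}. Let $g_2=\frac12\fg^2\sm$.

The function $e^{\tau\fg}\mu$ is a Maxwellian for small $\tau$. Differentiating the collision operator twice in $\tau$ gives the classical identity $\Gamma(f_*,f_*)=Lg_2$. A direct computation gives
\[
(u\times B)\cdot\sD f_*=R_Bg_2+\theta(u\times B)\cdot\xi,\qquad\langle\xi,g_2\rangle=0 .
\]
So \eqref{B5} becomes
\[
(I-\bP)\big\{v\cdot\nabla_xf_*+(L+R_B)(g-g_2)\big\}=(\mathsf E+\theta u\times B)\cdot\xi .
\]
Since $\Pi(v\cdot\nabla_xf_*)=\bA:\nabla u+\bB\cdot\nabla\theta$, applying $\Pi$ gives $g=g_*$. The components along $\xi$ then determine $\mathsf E$. This holds for arbitrary smooth $u,\theta,B$.

The operator $\cL_B$ preserves parity in $v$, while $\bA$ is even and $\bB$ is odd. Computing the Gaussian moments of $g_2$, we obtain
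\begin{equation}\label{flux}
\langle\bA,g_*\rangle=\varrho\big(u\otimes u-\tfrac13|u|^2I\big)-\bet(B)\nabla u,\qquad\langle\bB,g_*\rangle=\tfrac52n\theta u-\bka(B)\nabla\theta .
\end{equation}
Thus \eqref{B1}--\eqref{B4} at $\ep=0$ are exactly \eqref{Brag}, with $p=\mathsf p+\frac13\varrho|u|^2$. The given solution of \eqref{Brag} provides a solution $U_0$ of the system at $\ep=0$.

\medskip\noindent{\bf Step 3:} \emph{Higher orders.} We look for a formal solution $\sum_k\ep^kU_k$. At order $k\ge1$, the unknown $U_k$ solves the linearization at $U_0$ of the system of Step 2, with a smooth source that depends on $U_0,\dots,U_{k-1}$.

By Lemma \ref{cell}, equation \eqref{B5} expresses $g_k$ and $\mathsf E_k$ in terms of $a_k$, $u_k$, $B_k$, $\nabla a_k$, $\nabla u_k$ and known functions. By \eqref{flux}, the other equations take the form
\begin{equation}\label{lin}
\begin{aligned}
\dv u_k&=-\partial_ta_{k-1},\\
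\varrho\partial_tu_k+\nabla p_k-\dv\big(\bet(B_0)\nabla u_k\big)&=\dv\ell_1(u_k,B_k)+s_1,\\
\tfrac52n\partial_ta_k-\dv\big(\bka(B_0)\nabla a_k\big)&=\dv\ell_2(a_k,u_k,B_k)+s_2,\\
\partial_tB_k-\curl(u_0\times B_k+u_k\times B_0)&=-\curl s_3 .
\end{aligned}
\end{equation}
Here $\ell_1,\ell_2$ are linear with smooth coefficients and contain no derivatives, and $s_1,s_2,s_3$ are known.

The first equation is solvable provided that $\int a_{k-1}dx$ is constant in time. This holds for $a_0=-\theta_0$, and we propagate it as follows. Integrating \eqref{B3} at order $k$ gives
\[
\frac52n\frac d{dt}\int a_k\,dx=\frac32\frac d{dt}\int p_{k-1}\,dx-\int(E\cdot J)_{k-1}\,dx ,
\]
where $(E\cdot J)_{k-1}$ is the coefficient of $\ep^{k-1}$. The equations of order less than $k$ contain $p_{k-1}$ only through $\nabla p_{k-1}$. So we may add a function of $t$ to $p_{k-1}$ to make the right side vanish.

Subtract from $u_k$ its gradient part, which is now known. By Proposition \ref{structure} and Korn's identity on $\mathbb T^3$, the second-order operators in \eqref{lin} are coercive. The last equation is a transport equation for $B_k$ whose source involves $\nabla u_k$. Hence, for every $l$,
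\[
\frac d{dt}\|[u_k,a_k,B_k]\|_{H^l}^2+C^{-1}\|\nabla[u_k,a_k]\|_{H^l}^2\le C\big(1+\|[u_k,a_k,B_k]\|_{H^l}^2\big).
\]
Galerkin's method gives a smooth solution on $[0,T]$ for which $a_k$, $B_k$ and the solenoidal part of $u_k$ vanish initially. All $U_k$ are polynomials in $\delta$, so the bounds are uniform in $c$. By Lemmas \ref{coll} and \ref{cell}, each $g_k$ takes its values in $\cG$.

The same energy estimate, combined with Moser's inequalities, applies to \eqref{Brag} itself for $l\ge3$, with a constant that depends on the $H^3$ norm of the solution. This gives the local existence of smooth solutions mentioned after Corollary \ref{closure}.

\medskip\noindent{\bf Step 4:} \emph{Truncation.} Keep the terms of order at most $N+2$, and let $\bar E$ be the resulting electric field. Replace the truncated magnetic field by
\[
\bar B(t)=B_0(0)-\int_0^t\curl\bar E ,
\]
which changes it by $O(\ep^{N+3})$. Define $\bar f$ by \eqref{param}, using $\bar E$ and $\bar B$ in the formulas for $J$ and $\rho$. Then \eqref{EB} holds exactly, and \eqref{f} holds with an error $O(\ep^{N+2})$. The remaining assertions of Proposition \ref{approx} can be read from \eqref{param} and Step 2. \qed

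\end{document}
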